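\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Sens}{Sens}
\DeclareMathOperator{\ASens}{ASens}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
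\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{Stable Algorithms for Almost Satisfiable CSPs:\\ Unique Games and Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{sensitivity} of an algorithm for a constraint satisfaction problem (CSP) is the $1$-Wasserstein distance, in the Hamming metric, by which its output moves when a constraint is deleted. Wang and Yoshida classified Boolean languages by their sensitivity on \emph{satisfiable} instances. We treat instances on $n$ variables in which only a $(1-\delta)$-fraction of the constraints can be satisfied.

For \emph{Unique Games}, the optimal sensitivity is $n^{\delta^{\Theta(1)}}$. Three quarters of the constraints can be satisfied with worst-case sensitivity $n^{O(\delta^{1/8})}$, where the exponent does not depend on the alphabet. Average sensitivity $n^{\Omega(\delta^2/\log(1/\delta))}$ is necessary already for $2$-coloring.

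For an arbitrary finite language $\Gamma$ over an arbitrary finite domain, we prove a dichotomy:
\begin{itemize}
\item if $\Gamma$ has bounded width, then for all $\eps,\theta>0$ there are $\delta>0$ and an algorithm of worst-case sensitivity $O(n^\theta)$ that satisfies a $(1-\eps)$-fraction of the constraints of every $(1-\delta)$-satisfiable instance in expectation;
\item otherwise, some fixed accuracy requires average sensitivity $\Omega(n)$, even for $\delta=0$.
\end{itemize}
The main tool is a Lipschitz counterpart of the subexponential algorithm of Arora, Barak, and Steurer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) consists of variables over a finite domain and constraints whose relations come from a fixed language $\Gamma$. An instance that was satisfiable may cease to be so when a few of its constraints are corrupted. Zwick~\cite{Zwi98} therefore asked for \emph{robust} algorithms, which satisfy almost all constraints whenever this is possible. Barto and Kozik~\cite{BK16} showed that every language of \emph{bounded width} has a polynomial-time robust algorithm, and no other language has one unless $\mathbf P=\mathbf{NP}$~\cite{DK13}. For Unique Games, the question of whether robustness can be made independent of the alphabet is the subject of Khot's conjecture~\cite{Kho02}. Arora, Barak, and Steurer~\cite{ABS15} achieved this in subexponential time.

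\medskip\noindent
\textbf{Stability without the satisfiability promise.}\,
Robustness says that the \emph{quality} of the output survives a perturbation of the input. \emph{Sensitivity}, introduced by Varma and Yoshida~\cite{VY23}, asks whether the output \emph{itself} survives. It counts the variables that change value, under the best coupling, when one constraint is deleted.

Wang and Yoshida~\cite{WY26} proved that satisfiable instances of a Boolean language can be $(1-\eps)$-approximated with average sensitivity $O(\eps^{-1}\log n)$ if the language has bounded width, and that linear sensitivity is needed otherwise. Their algorithms use satisfiability in an essential way. The algorithm for $2$-coloring, for example, propagates colors along paths of logarithmic length, and a single corrupted edge spoils such a path. They left open both the removal of the promise and the passage to larger domains. Our first question is:
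\begin{center}
\emph{Which CSPs have algorithms that are both robust and stable?}
\end{center}
On satisfiable Boolean instances the sensitivity is either at most logarithmic or linear. Our second question is whether anything lies in between:
\begin{center}
\emph{How much stability does a $\delta$-fraction of corrupted constraints cost?}
\end{center}

\subsection{Our Results}
Call an algorithm \emph{$(\delta,\eps)$-robust} if it violates at most an $\eps$-fraction of the constraints, in expectation, on every $(1-\delta)$-satisfiable instance. Our upper bounds hold for every deletion from every instance. Our lower bounds hold even for the average over deletions.

\begin{theorem}[Sensitivity of Unique Games, informal]\label{thm:intro-ug}
Unique Games with $n$ variables and alphabet size $q$ has a $(\delta,1/4)$-robust algorithm of sensitivity $O_\delta(q^2)\cdot n^{O(\delta^{1/8})}$. Every $(\delta,1/4)$-robust algorithm, even for $2$-coloring, has average sensitivity $n^{\Omega(\delta^2/\log(1/\delta))}$.
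\end{theorem}

Theorem~\ref{thm:ug} gives the precise statement, for every accuracy $\eps$. The optimal exponent is thus positive for each small $\delta>0$ and tends to zero with $\delta$. In particular, $2$-coloring alone exhibits infinitely many different polynomial sensitivities.

\begin{theorem}[Dichotomy for robust stable approximability, informal]\label{thm:intro-main}
Let $\Gamma$ be a finite language over any finite domain.
\begin{itemize}
\item If $\Gamma$ has bounded width, then for all $\eps,\theta>0$ there are $\delta>0$ and a $(\delta,\eps)$-robust algorithm for $\CSP(\Gamma)$ of sensitivity $O(n^\theta)$.
\item Otherwise there is $\eps>0$ such that every $(0,\eps)$-robust algorithm has average sensitivity $\Omega(n)$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} gives the precise statement. By Theorem~\ref{thm:intro-ug}, the order of quantifiers in the first item is best possible: in general, no single $\delta>0$ works for all $\theta$.

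\begin{remark}[Scope]
As in~\cite{WY26}, the classification is information-theoretic and the lower bounds are unconditional. Our algorithms do not run in polynomial time. For Theorem~\ref{thm:intro-ug} this is to be expected, since for large $q$ the task is $\mathbf{NP}$-hard under the Unique Games Conjecture, a proof of which has been announced~\cite{OAI26}. On exactly satisfiable instances we obtain $O(n^\theta)$ for every $\theta>0$. We do not recover the logarithmic bound that~\cite{WY26} proves in the Boolean case.
\end{remark}

\subsection{Technical Overview}

\subsubsection{Unique Games: Upper Bound}
The algorithm of~\cite{ABS15} removes small non-expanding sets one after another until few large eigenvalues remain, and then enumerates the top eigenspace. There may be polynomially many removals, each depending on the previous ones, and eigenvectors need not be Lipschitz in $\ell_1$. We replace both steps.

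To find all the small sets at once, we run a process resembling an epidemic with many strains. Each vertex starts its own strains. In each step, the strains double and then diffuse along the graph. Doubling stops for good at a vertex once the infection accumulated there is large. Infection is measured in the $\ell_{1+\alpha}$ norm over strains, so only strains that stay concentrated can saturate a vertex. A saturated vertex joins one of its strains. An energy inequality shows that few edges are cut. The process needs only $\alpha\log n$ steps, each of which amplifies a perturbation by a constant factor, so its sensitivity is $n^{O(\alpha)}$. This is the reason for working in $\ell_{1+\alpha}$ rather than $\ell_2$.

At an unsaturated vertex, the diffusion kernel must be spread out. If most vertices of a cluster are unsaturated, then every good labeling is close to a combination of $n^{O(\theta)}$ randomly sampled columns of the kernel. These columns are Lipschitz in the instance, and we choose their coefficients with the exponential mechanism.

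\subsubsection{Unique Games: Lower Bound}
We hide a point of the sphere at each vertex of a graph of large girth, and keep edges between nearly antipodal points. Every good cut is correlated with the hidden points. Because the sphere is positively curved, moving one hidden point can be absorbed by exponentially smaller moves at distance $t$. An algorithm that tracks the point must therefore be exponentially sensitive to the edges at distance $t$.

\subsubsection{The Dichotomy}
Barto and Kozik~\cite{BK16} order the assertions ``$x_w\in S$'' by their probabilities in a relaxation, and use semidefinite vectors to tell apart assertions of equal probability. We obtain the probabilities from a linear program solved in constantly many local steps. We replace the vectors by our Unique Games algorithm, run on the graph that joins assertions which the linear program makes equivalent. A logarithmic barrier ensures that an optimal assignment respects almost all of these equivalences. If two assertions about $w$ cannot be told apart, we discard the values on which they differ and repeat. After constantly many rounds, almost nothing is discarded and a fixed lookup table rounds the result. The linear lower bound comes from locally testable codes.

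\subsection{Related Work}

\subsubsection{Sensitivity}
Fleming and Yoshida~\cite{FY26} derived polynomial lower bounds from PCPs, and Fleming, Hopkins, and Yoshida~\cite{FHY26} extended them to low-soundness Label Cover. Yoshida and Zhang~\cite{YZ26} derived linear lower bounds from locally testable codes. The second half of Theorem~\ref{thm:intro-main} adapts their construction, and the random thinning of gadgets in~\cite{WY26}, to general domains. Our main contributions are the two upper bounds.

\subsubsection{Subexponential Algorithms}
The plan of decomposing and then enumerating is due to~\cite{ABS15}, building on Kolla~\cite{Kol11}. See~\cite{HST20} for a version with linear programs. Our diffusion step is personalized PageRank~\cite{ACL06}. We also use correlated sampling~\cite{KT02}, the exponential mechanism~\cite{MT07}, and Maurey's method of approximating an average by samples.

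\subsubsection{Bounded Width}
Our only algebraic input to the upper bound is the theorem on weak Prague instances~\cite{BK14,BK16}. Yoshida's recent sublinear tester for bounded-width CSPs~\cite{Yos26} also uses a graph of equivalent assertions and constantly many rounds of domain reduction. There the equivalences hold in every solution, so a single path justifies a reduction. Here they hold only on most edges, and a single path justifies nothing.

\section{Preliminaries and Notation}

\subsection{Constraint Satisfaction Problems}
A \emph{language} $\Gamma$ is a finite set of nonempty relations, of arity at most $r$, over a finite domain $D$. An instance $\cI=(V,\cC)$ of $\CSP(\Gamma)$ has $n\ge2$ variables and a multiset of $m$ constraints. We write $\viol(x)$ for the number of constraints violated by $x\in D^V$, and $\opt=\min_x\viol(x)$. The instance is \emph{$(1-\delta)$-satisfiable} if $\opt\le\delta m$. \emph{Unique Games} over $[q]$ is the language of all graphs of permutations of $[q]$, and \emph{$2$-coloring} is the language of disequality on two values.

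We state guarantees in the form
\begin{equation}\label{eq:guarantee}
\E\viol(\cA(\cI))\le C\cdot\opt+\eps m\qquad\text{for every instance }\cI.
\end{equation}
Such an algorithm is $(\eps/C,2\eps)$-robust. Conversely, a $(\delta,\eps)$-robust algorithm satisfies \eqref{eq:guarantee} with $C=1/\delta$.

\subsection{Bounded Width}
A language has \emph{bounded width} if local consistency on a bounded number of variables decides satisfiability. A \emph{polymorphism} is an operation on $D$ that preserves every relation of the language. We need only the following three known results.

\begin{proposition}[{Cores; see~\cite[Section~3.2]{BK16}}]\label{prop:core}
If $\Gamma$ has bounded width, then there are $D'\subseteq D$ and a unary polymorphism with image $D'$ such that the restriction of $\Gamma$ to $D'$, together with all singleton relations, has bounded width.
\end{proposition}

Consider a simple graph with a nonempty set $B_x\subseteq A$ at each vertex. Each edge $xy$ carries a relation $P_{xy}\subseteq B_x\times B_y$ that projects onto both factors, and $P_{yx}$ is its converse. For $S\subseteq B_x$ and a walk $w$ from $x$, let $S+w$ be the image of $S$ under the composition of the relations along $w$. Write $-w$ for the reversed walk. This is a \emph{weak Prague instance} if, for all $S\subseteq B_x$ and all closed walks $w,w'$ at $x$,
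\[
S+w=S\ \Longrightarrow\ S-w=S,
\qquad\qquad
S+w+w'=S\ \Longrightarrow\ S+w=S.
\]

\begin{theorem}[{\cite{BK14}, \cite[Section~5]{BK16}}]\label{thm:prague}
Suppose that $\Gamma$ has bounded width and contains all singletons, and let its polymorphisms act coordinatewise on $A=D^r$. A weak Prague instance over $A$ becomes satisfiable when each $P_{xy}$ is replaced by its closure under these operations.
\end{theorem}

A \emph{pp formula} is an existentially quantified conjunction of $\Gamma$-constraints and equalities. The next statement says that a language without bounded width pp-constructs linear equations.

\begin{theorem}[{\cite{BK14}; see~\cite{BKW17}}]\label{thm:affine}
If $\Gamma$ does not have bounded width, then there is a prime $p$ with the following property. For every finite family of nonempty affine relations $S$ over $\F_p$, there are maps $g:\F_p\to D^k$ and $h:D^k\to\F_p$, for some $k$, and pp formulas $\Phi_S$ such that
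\[
(a_i)_i\in S\ \Longrightarrow\ \Phi_S\bigl((g(a_i))_i\bigr),
\qquad\qquad
\Phi_S\bigl((b_i)_i\bigr)\ \Longrightarrow\ (h(b_i))_i\in S.
\]
\end{theorem}

\subsection{Sensitivity and Stable Procedures}
For two random assignments, let $W_1$ be the least expected Hamming distance over all couplings. Define
\[
\Sens(\cA,\cI)=\max_{c\in\cC}W_1\bigl(\cA(\cI),\cA(\cI-c)\bigr),
\qquad
\ASens(\cA,\cI)=\avg_{c\in\cC}W_1\bigl(\cA(\cI),\cA(\cI-c)\bigr).
\]
The following degree-weighted variant behaves well under composition.

\begin{definition}[Stable procedure]
A \emph{procedure} receives a finite set $E$ of constraints with distinct names, and gives a random label $y(v)$ to every variable occurring in $E$. Let $d_E(v)$ be the number of occurrences of $v$. The procedure is \emph{$L$-stable} on inputs of size at most $N$ if, whenever $|E|\le N$ and $e\in E$, its outputs $y$ on $E$ and $y'$ on $E-e$ can be coupled so that
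\[
\E\sum_v d_{E-e}(v)\,\one[y(v)\ne y'(v)]\le L.
\]
\end{definition}

We build procedures from \emph{stages}. Every constraint keeps a \emph{record}, initially the constraint itself. In a stage, each constraint generates at most $b$ auxiliary constraints as a function of its name and record. A stable procedure is run on the auxiliary constraints. Each constraint then appends to its record the labels of the variables in the auxiliary constraints that it generated.

\begin{lemma}[Composition]\label{lem:compose}
Suppose that the $i$th stage runs a procedure that is $L_i$-stable on inputs of size at most $bN$, and that the final label of a variable can be read from the record of any constraint containing it. If the constraints have arity at most $r$, then the whole procedure is $r\prod_i(1+2bL_i)$-stable on inputs of size at most $N$.
\end{lemma}

\begin{proof}
Measure the distance between two sets of (name, record) pairs by the size of their symmetric difference. Deleting one pair deletes at most $b$ auxiliary constraints. Gluing the $b$ couplings, at most $bL_i$ other records change in expectation, so the outputs of the stage are at expected distance at most $1+2bL_i$. Any two sets are joined by single deletions through their intersection. Hence the stage multiplies expected distances by at most $1+2bL_i$. Finally, a changed label changes the record of every constraint containing that variable.
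\end{proof}

Two variations do not affect this proof. Random choices that are independent of the input may be shared by all constraints. Also, a stage may run its procedure separately on groups of auxiliary constraints, provided that the group of each is determined by the record that generates it.

\begin{fact}[Exponential mechanism~\cite{MT07}]\label{fact:softmin}
Sample $z$ from a finite set $Z$ with probability proportional to $e^{-\beta s(z)}$. Then $\E s(z)\le\min s+\ln|Z|/\beta$. Replacing $s$ by $s'$ changes the law of $z$ by at most $2\beta\max|s-s'|$ in total variation.
\end{fact}

\begin{lemma}[From procedures to algorithms]\label{lem:convert}
Suppose that a procedure is $L$-stable and satisfies \eqref{eq:guarantee}, with $C\ge1$, on inputs of size at most $N=2n^2$. Then some algorithm satisfies \eqref{eq:guarantee} on all $n$-variable instances and has $\Sens\le L+r+1+2\eps^{-1}\ln|D|$.
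\end{lemma}

\begin{proof}
The first method names the constraints by a random injection into $[N]$, runs the procedure, and gives a fixed value to isolated variables. Its sensitivity is at most $L+r$. The second method applies Fact~\ref{fact:softmin} to $\viol$ on $D^V$ with $\beta=\ln|D|/(\eps n)$. Its sensitivity is at most $2\beta n$, and it violates at most $\opt+\eps n^2$ constraints in expectation. Use the first method with probability $2-m/n^2$, truncated to $[0,1]$, and the second otherwise. A deletion changes this probability by at most $n^{-2}$.
\end{proof}

\section{The Sensitivity of Unique Games}

This section proves the following precise form of Theorem~\ref{thm:intro-ug}.

\begin{theorem}[Sensitivity of Unique Games]\label{thm:ug}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item For all $\eps,\theta\in(0,1)$ there is $C=O(\eps^{-5}\theta^{-8})$ such that, for every $q$, some algorithm for Unique Games over $[q]$ satisfies \eqref{eq:guarantee} and has $\Sens=O_{\eps,\theta}(q^2n^\theta)$ on all instances.
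\item There is an absolute constant $c>0$ such that, for $0<\delta\le1/4$, every $(\delta,1/4)$-robust algorithm for $2$-coloring has $\ASens=\Omega_\delta\bigl(n^{c\delta^2/\log(1/\delta)}\bigr)$ on graphs with arbitrarily large $n$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the Upper Bound}
We prove a more flexible statement, which we use again in Section~\ref{sec:dichotomy}.

\begin{definition}[Linked instance]
A \emph{linked instance} over $[q]$ has two kinds of constraints. A \emph{stub} contains one variable and has no cost. A \emph{pair} $(u,v)$ has a cost function $[q]^2\to[0,1]$. Some pairs are \emph{links} and also carry a permutation $\pi$ of $[q]$. A labeling $x$ \emph{breaks} a link if $x(v)\ne\pi(x(u))$. We write $\cost(x)$ for the total cost and $\br(x)$ for the number of broken links.
\end{definition}

\begin{theorem}[Stable clustering and labeling]\label{thm:engine}
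For all $\eps,\theta\in(0,1)$ there is $C=O(\eps^{-5}\theta^{-8})$ with the following property. For all $q,N\ge2$, an $O_{\eps,\theta}(q^2N^\theta)$-stable procedure on linked instances with $m\le N$ constraints gives each variable a cluster name and a value in $[q]$ so that
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item the expected number of links between different clusters is at most $\eps m$;
\item for every labeling $x$, the expected cost of the pairs inside clusters is at most $\cost(x)+C\br(x)+\eps m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ug}(i) from Theorem~\ref{thm:engine}]
Make each constraint a link whose cost is the indicator of violation, and let $x$ be optimal. The output violates at most $(C+1)\opt+2\eps m$ constraints in expectation. Apply Lemma~\ref{lem:convert}, and halve $\eps$ and $\theta$.
\end{proof}

\subsubsection{Diffusion and Correlated Sampling}
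Each occurrence of a variable $v$ in a constraint is a \emph{dart} at $v$. Let $d(v)$ be the number of darts at $v$, and put $\vol=\sum_vd(v)$ and $\mu(v)=d(v)/\vol$. The two darts of a link $(u,v)$ lead from $u$ to $v$ and from $v$ to $u$, and carry $\pi$ and $\pi^{-1}$. Every other dart leads back to its own variable and carries the identity.

Let $Pf(v)$ be the average of $f(w)$ over the darts from $v$ to $w$. For $f:V\to\R^q$, let $\hat Pf(v)$ be the average of $f(w)\circ\pi$, where $\pi$ is the permutation on the dart. Both operators are self-adjoint contractions of $L^2(\mu)$. Fix $\alpha,\tau\in(0,1]$, and set
\[
p=1+\alpha,\qquad Q=\tau\bigl((1+\tau)I-P\bigr)^{-1},\qquad \hat Q=\tau\bigl((1+\tau)I-\hat P\bigr)^{-1}.
\]
The operators $Q$ and $\hat Q$ are convex combinations of the powers of $P$ and $\hat P$, and their spectra lie in $(0,1]$. Primes will always refer to the instance with one constraint deleted, whose set of variables is $V'\subseteq V$.

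\begin{lemma}\label{lem:perturb}
For functions $f$ on $V$ and $f'$ on $V'$ with values in a normed space,
\[
\sum_{v\in V'}d'(v)\|Qf(v)-Q'f'(v)\|\le\sum_{v\in V'}d'(v)\|f(v)-f'(v)\|+\frac4\tau\max_v\|f(v)\|.
\]
The same holds for $\hat Q$, for any space on which the permutations act by linear isometries.
\end{lemma}

\begin{proof}
Let $g=Qf$ and $g'=Q'f'$. On $V'$ we have $(1+\tau)(g-g')=\tau(f-f')+P'(g-g')+(P-P')g$. Take norms and sum with weights $d'$. The operator $P'$ does not increase this sum. Moreover $d'(v)\|(P-P')g(v)\|\le2(d(v)-d'(v))\max\|f\|$, and at most two darts were deleted.
\end{proof}

\begin{lemma}\label{lem:hash}
Let $\Omega$ be countable. There is a random map $h$ from finitely supported vectors $W\in\R_{\ge0}^\Omega$ to $\Omega\cup\{\bot\}$ such that $h(W)=\bot$ only if $\|W\|_1\le1/4$, $h(W)=\omega$ only if $W_\omega>0$, and
\[
\Pr[h(W)\ne h(W')]\le40\min\bigl\{\|W-W'\|_1,\ \|\sqrt W-\sqrt{W'}\|_2\bigr\}.
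\]
\end{lemma}

\begin{proof}
Draw $\xi$ uniformly from $[1/8,1/4]$, and a Poisson process of unit intensity on $\Omega\times(0,\infty)^2$. If $\|W\|_1\le\xi$, output $\bot$. Otherwise take the point $(\omega,z,s)$ with $z<W_\omega$ and least $s$, and output $\omega$.

Let $\Delta=\|W-W'\|_1$ and $Z=\max\{\|W\|_1,\|W'\|_1\}$. We may assume $Z>1/8$. The two selected points differ with probability at most $\Delta/Z$. The threshold separates the two norms with probability at most $4\Delta/Z$: this is clear if $Z\le1/2$, and otherwise separation requires $\Delta\ge Z/2$. The total is at most $5\Delta/Z$. Finally, $\Delta\le2\sqrt Z\,\|\sqrt W-\sqrt{W'}\|_2$ by Cauchy--Schwarz.
\end{proof}

\subsubsection{Splitting a Cluster}

\begin{lemma}[Splitting]\label{lem:split}
For every integer $t\ge0$, an $O(32^t/\tau)$-stable procedure labels each variable by a \emph{root} or by $\bot$ so that the following hold.
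\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item In expectation, at most $100\sqrt{\tau/\alpha}\,\vol$ links have endpoints with different labels.
\item The variables with a given root have total degree at most $2^{(t+3)p/\alpha}$. If $t=0$, there are no roots.
\item Let $U$ be the set of variables labeled $\bot$, and let $\Lambda$ be the diagonal matrix with entries $1$ on $U$ and $1/2$ elsewhere. Then
\begin{equation}\label{eq:spread}
\sum_ud(u)^{-\alpha}\bigl((Q\Lambda)^t(v,u)\bigr)^p\le2^{-pt}\qquad\text{for every }v\in U.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We define nonnegative vectors $\psi_s(v)$ indexed by darts. Let $\psi_0(v)$ be the uniform distribution on the darts at $v$, and let
\[
M_s(v)=\sum_{j=1}^s\|\psi_j(v)\|_p^p,\qquad
\bar M_s=\min\{M_s,2\},\qquad
g_s=\min\{2,3-\bar M_s\},\qquad
\psi_{s+1}=Q(g_s\psi_s).
\]
Thus $g_s=2$ where $M_s\le1$, and $g_s=1$ where $M_s\ge2$. Put $\lambda=2^{-(t+3)/\alpha}$. The label of $v$ is $h(W(v))$, where $h$ is from Lemma~\ref{lem:hash} and
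\[
W(v)_{s,a}=\bigl(\psi_s(v)_a^{p/2}-\lambda^{p/2}\bigr)_+^2\qquad(1\le s\le t,\ a\text{ a dart}).
\]
Since $\psi_s\le2^sQ^s\psi_0$ coordinatewise, we have
\begin{equation}\label{eq:mass}
\|\psi_s(v)\|_p\le\|\psi_s(v)\|_1\le2^s,\qquad\sum_vd(v)\psi_s(v)_a\le2^s.
\end{equation}

\emph{Part (b).} A variable with root $(s,a)$ has $\psi_s(v)_a>\lambda$. By \eqref{eq:mass}, such variables have total degree at most $2^t/\lambda\le2^{(t+3)p/\alpha}$.

\emph{Part (c).} We have $\psi^{p/2}=\sqrt W+\min\{\psi,\lambda\}^{p/2}$ coordinatewise, and
\[
\sum_{s,a}\min\{\psi_s(v)_a,\lambda\}^p\le\lambda^\alpha2^{t+1}=1/4.
\]
If $v\in U$, then also $\|W(v)\|_1\le1/4$, so $M_t(v)\le1$. Hence $\|\psi_t(v)\|_p\le1$, and $g_s(v)=2$ for all $s$. It follows that $g_s\ge2\Lambda$ everywhere, and so $\psi_t\ge2^t(Q\Lambda)^t\psi_0$. The left side of \eqref{eq:spread} is $\|(Q\Lambda)^t\psi_0(v)\|_p^p$, which proves (c).

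\emph{Part (a).} Define the energy $\cE(\psi)=\sum_vd(v)\|\psi(v)\|_p^p$. Multiplication by $g_s$ adds at most $3d(v)\|\psi_s(v)\|_p^p$ at $v$, and adds nothing once $M_s(v)\ge2$. Over all steps it therefore adds at most $9\vol$. Since $\cE(\psi_0)\le\vol$,
\begin{equation}\label{eq:energy}
\sum_{s<t}\bigl(\cE(g_s\psi_s)-\cE(\psi_{s+1})\bigr)\le10\vol.
\end{equation}
Let $\phi\ge0$ be a scalar function and $f=Q\phi$, so that $(I-P)f=\tau(\phi-f)$. For $x,y\ge0$, Cauchy--Schwarz applied to $\int_y^xz^{p/2-1}dz$ gives $\alpha(x^{p/2}-y^{p/2})^2\le(x^\alpha-y^\alpha)(x-y)$. Therefore
\begin{align*}
\alpha\sum_{\text{links }(u,v)}\bigl(f(u)^{p/2}-f(v)^{p/2}\bigr)^2
&\le\sum_vd(v)f(v)^\alpha(f-Pf)(v)\\
&=\tau\sum_vd(v)f(v)^\alpha(\phi-f)(v)
\le\frac\tau p\sum_vd(v)\bigl(\phi(v)^p-f(v)^p\bigr),
\end{align*}
where the last step is the convexity of $x^p$. Apply this to each coordinate of each $g_s\psi_s$, and use \eqref{eq:energy}:
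\[
\sum_{\text{links }(u,v)}\bigl\|\sqrt{W(u)}-\sqrt{W(v)}\bigr\|_2^2\le\frac{10\tau}\alpha\vol.
\]
There are at most $\vol/2$ links, so (a) follows from Lemma~\ref{lem:hash} and Cauchy--Schwarz.

\emph{Stability.} Let $a_s=\sum_vd'(v)\|\psi_s(v)-\psi_s'(v)\|_p$ and $b_s=\sum_vd'(v)|\bar M_s(v)-\bar M_s'(v)|$. Then $a_0\le4$ and $b_0=0$. Since $x\mapsto\min\{2,x^p\}$ is $4$-Lipschitz, $b_{s+1}\le b_s+4a_{s+1}$. If $g_s(v)>g_s'(v)$, then $M_s(v)<2$ and so $\|\psi_s(v)\|_p\le2$. Together with the symmetric case, this gives at every variable
\[
\|g_s\psi_s-g_s'\psi_s'\|_p\le2\|\psi_s-\psi_s'\|_p+2|\bar M_s-\bar M_s'|.
\]
By Lemma~\ref{lem:perturb} and \eqref{eq:mass}, $a_{s+1}\le2a_s+2b_s+2^{s+3}/\tau$. Hence $a_s+b_s=O(11^s/\tau)$.

The derivative of $(x^{p/2}-\lambda^{p/2})_+^2$ is at most $px^\alpha$. H\"older's inequality and \eqref{eq:mass} then give $\|W(v)-W'(v)\|_1\le\sum_s2^{s+2}\|\psi_s(v)-\psi_s'(v)\|_p$. Using the same $h$ in both runs proves the stability bound.
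\end{proof}

\subsubsection{Labeling a Cluster}

\begin{lemma}[Labeling]\label{lem:label}
Let $\eps\in(0,1)$ and $\theta\in(0,1/2]$, and let $t\ge0$ and $\rho\ge\max\{1,\theta t\}$ be integers. Consider linked instances in which the name of each variable specifies whether it lies in a set $U$. There is an $O_{\eps,\alpha,\tau}\bigl(q^2(t+1)2^{15\rho/\alpha}\bigr)$-stable procedure whose output $y:V\to[q]$ has the following property. If \eqref{eq:spread} holds and $\vol\le2^{(t+\rho+3)p/\alpha}$, then for every labeling $x$,
\[
\E\cost(y)\le\cost(x)+O\Bigl(\eps\vol+\frac1\theta\sum_{v\notin U}d(v)+\frac{\br(x)}{\tau\theta}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $T=\Lambda^{1/2}Q\Lambda^{1/2}$ and $\hat T=\Lambda^{1/2}\hat Q\Lambda^{1/2}$. The $q\times q$ block $\hat T^t(v,u)$ is a nonnegative combination of permutation matrices of total weight $T^t(v,u)$, which therefore bounds its operator norm. Also $\sum_v\mu(v)T^t(v,u)\le\mu(u)$.

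\emph{The procedure.} Put $B=16^\rho/\eps$ and $k=\lceil(2^{\rho+5}B/\eps)^{2/\alpha}\rceil$. Let $Z\ni0$ be an $\eps$-net of the Euclidean ball of radius $B$ in $\R^q$, with $|Z|\le(3B/\eps)^q$. Sample $u_1,\dots,u_k$ independently from $\mu$. For $z\in Z^k$, define
\[
F_z(v)=\frac1k\sum_{i=1}^k\frac{\hat T^t(v,u_i)}{\mu(u_i)}\,z_i\in\R^q.
\]
For $\xi$ uniform in $[1/3,2/3]$, let $y_z(v)$ be the least $b$ with $F_z(v)_b>\xi$, or $1$ if there is none. Choose $z$ by Fact~\ref{fact:softmin}, with $s(z)=\E_\xi\cost(y_z)/\vol$ and $\beta=k\ln|Z|/\eps$. Output $y_z$.

\emph{Cost.} Let $X(v)$ be the unit vector of the value $x(v)$, and let $\sigma=\mu(V\setminus U)$. In $L^2(\mu)$ we have $\langle X,(I-\hat P)X\rangle=2\br(x)/\vol$. The positive semidefinite operator $I-\hat Q$ is bounded above by both $I$ and $(I-\hat P)/\tau$. Since $I-\hat T=(I-\Lambda)+\Lambda^{1/2}(I-\hat Q)\Lambda^{1/2}$,
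\[
\langle X,(I-\hat T)X\rangle\le\frac\sigma2+2\langle X,(I-\hat Q)X\rangle+2\|X-\Lambda^{1/2}X\|^2\le\sigma+\frac{4\br(x)}{\tau\vol}.
\]
Let $\Pi$ project onto the eigenspaces of $\hat T$ with eigenvalues at least $1-\theta$. Then
\begin{equation}\label{eq:projection}
\|X-\Pi X\|^2\le\frac\sigma\theta+\frac{4\br(x)}{\tau\theta\vol}.
\end{equation}
We can write $\Pi X=\hat T^tf$ with $\|f\|\le(1-\theta)^{-t}\le4^\rho$. Let $f_1(u)$ be a point of $Z$ nearest to $f(u)$ if $\|f(u)\|\le B$, and $0$ otherwise. Then $\E_{u\sim\mu}\|f(u)-f_1(u)\|\le\eps+\|f\|^2/B\le2\eps$. As $\hat T^t$ is a contraction of $L^1(\mu)$,
\begin{equation}\label{eq:net}
\E_{v\sim\mu}\|\Pi X(v)-\hat T^tf_1(v)\|\le2\eps.
\end{equation}

Consider the candidate $z_i=f_1(u_i)$. Then $F_z(v)$ is the average of $k$ independent copies $Y_i$ of a vector $Y$ with mean $\hat T^tf_1(v)$. We have $T^t\le\sqrt2\,(Q\Lambda)^t$ entrywise. So for $v\in U$, the two hypotheses give
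\[
\E\|Y\|^p\le B^p\vol^\alpha\sum_ud(u)^{-\alpha}T^t(v,u)^p\le(2^{\rho+4}B)^p.
\]
By symmetrization, and since $p\le2$,
\begin{equation}\label{eq:sample}
\E\|F_z(v)-\hat T^tf_1(v)\|\le\frac2k\,\E\Bigl(\sum_i\|Y_i\|^2\Bigr)^{1/2}\le\frac2k\bigl(k\,\E\|Y\|^p\bigr)^{1/p}\le\eps.
\end{equation}
If $\|F_z(v)-X(v)\|<1/3$, then $y_z(v)=x(v)$. By \eqref{eq:projection}--\eqref{eq:sample} and Markov's inequality, the expected $\mu$-measure of the set where $y_z\ne x$ is $O(\eps+\sigma/\theta+\br(x)/(\tau\theta\vol))$. Each variable $v$ in this set adds at most $d(v)$ to the cost, and the exponential mechanism adds at most $\eps\vol$.

\emph{Stability.} Sample each $u_i$ as the variable of a uniform dart. Except with probability $2k/\vol$, no deleted dart is sampled. In that event we use the same samples in both runs, and they are independent with law $\mu'$. Put
\[
\Delta=\frac Bk\sum_{v\in V'}d'(v)\sum_i\Bigl\|\frac{\hat T^t(v,u_i)}{\mu(u_i)}-\frac{\hat T'^t(v,u_i)}{\mu'(u_i)}\Bigr\|.
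\]
Apply Lemma~\ref{lem:perturb} $t$ times to the rows $(\hat T^j(v,u))_u$, normed by the sum of the operator norms of their blocks. This gives $\sum_{v,u}d'(v)\|\hat T^t(v,u)-\hat T'^t(v,u)\|\le4t/\tau$. Consequently
\[
\E\Delta\le B\bigl(4t/\tau+\vol\cdot\|\mu-\mu'\|_1\bigr)\le B(4t/\tau+4).
\]
For every $z$ and $v$ we have $\Pr_\xi[y_z(v)\ne y_z'(v)]\le3\|F_z(v)-F_z'(v)\|_1$. The $d'$-weighted sum of these probabilities is at most $3\sqrt q\,\Delta$, and so $\max|s-s'|\le3(1+\sqrt q\,\Delta)/\vol$. By Fact~\ref{fact:softmin}, the procedure is $L$-stable for $L=2k+(6\beta+3)(1+\sqrt q\,\E\Delta)$. Since $k=O(2^{10\rho/\alpha})$ and $B\ln|Z|=O(q\,32^\rho)$, this is the claimed bound. This paragraph used neither hypothesis on the instance.
\end{proof}

\subsubsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:engine}]
Decreasing $\theta$ by at most a factor of two, assume that $1/\theta\ge2$ is an integer. Set
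\[
J=\Bigl\lceil\frac1{\eps\theta^2}\Bigr\rceil,\qquad\alpha=\frac\theta J,\qquad\tau=\frac{\alpha\eps^2}{J^2},\qquad\rho=\lceil\theta\alpha\log_2N\rceil,\qquad t_0=\frac\rho\theta.
\]
We maintain a partition into clusters, each with a parameter $t\in\{0,\rho,\dots,t_0\}$. The instance of a cluster consists of the constraints inside it and a stub for its end of each pair that leaves it. Degrees therefore never change. Initially there is one cluster, with parameter $t_0$.

A \emph{round} applies Lemma~\ref{lem:split} to every cluster, with its parameter $t$. The variables with a common root form a new cluster with parameter $t-\rho$. Those labeled $\bot$ form a cluster with parameter $t$. A cluster is named by its list of labels. By Lemma~\ref{lem:split}(b), a cluster with parameter $t$ always has volume at most $2^{(t+\rho+3)p/\alpha}$.

Choose $j\in[J]$ uniformly and perform $j-1$ rounds. In round $j$, compute the labels but do not split the clusters. Let $U$ be the set of variables labeled $\bot$ in this round, and apply Lemma~\ref{lem:label} to every cluster.

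In expectation, at most $100J\sqrt{\tau/\alpha}\,\vol=O(\eps m)$ links are cut. A variable receives a root in at most $1/\theta$ rounds, so $\E\sum_{v\notin U}d(v)\le\vol/(\theta J)\le\eps\theta\vol$. Summing Lemma~\ref{lem:label} over the clusters bounds the expected cost inside clusters by
\[
\cost(x)+O(\eps m)+O\bigl(\br(x)/(\tau\theta)\bigr),\qquad\text{where }1/(\tau\theta)=O(\eps^{-5}\theta^{-8}).
\]

Each round is a stage in which a constraint generates itself or two stubs. It runs a procedure that is $O(32^{t_0})=O(N^{5\alpha})$-stable. The last stage runs an $O(q^2N^{15\theta}\log N)$-stable procedure. Since $\alpha J=\theta$, Lemma~\ref{lem:compose} gives stability $O_{\eps,\theta}(q^2N^{21\theta})$. Rescale $\eps$ and $\theta$ by absolute constants.
\end{proof}

\subsection{Proof of the Lower Bound}
Equip the unit sphere $S^2$ with its uniform probability measure. Let $H$ be the heat operator at time $\eta^2\le1$, and let $\kappa(x,x')$ be its kernel. We use the following standard facts; see~\cite{BGL14}. The kernel is smooth, positive, symmetric, and $O(3)$-invariant. It satisfies $\kappa(x,x)=O(\eta^{-2})$, and one step moves a point by $O(\eta)$ in expectation. Every smooth $f$ satisfies the Bakry--\'Emery gradient bound and the $L^1$ Poincar\'e inequality:
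\begin{equation}\label{eq:sphere}
|\nabla Hf|\le e^{-\eta^2}H|\nabla f|,\qquad\qquad\int\Bigl|f-\int f\Bigr|\le O(1)\int|\nabla f|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ug}(ii)]
Let $\eta$ be a sufficiently small constant multiple of $\delta$. By~\cite{LPS88}, for some $d=\Theta(\eta^{-6})$, with as large an implied constant as we wish, there are arbitrarily large $d$-regular graphs $G_0=(V,E_0)$ of girth at least $\frac23\log_dn$ whose nontrivial eigenvalues have absolute value at most $2\sqrt d$. Orient the edges arbitrarily.

\emph{The random instance.} Draw independent uniform points $x_v\in S^2$. For each edge $e=(u,v)$, independently draw a mark $g_e\in O(3)$ with density $\kappa(g_ex_u,x_v)$ with respect to Haar measure. Let $\cN=\{g:\|g+I\|\le\eta\}$, whose measure is $\bar p=\Theta(\eta^3)$. The instance $G$ consists of the edges with $g_e\in\cN$. Given the points, edges appear independently, with probabilities
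\[
p(x_u,x_v)=\int_{\cN}\kappa(gx_u,x_v)\,dg.
\]
The function $p$ is smooth, positive, symmetric, and rotation invariant, and $\int p(x,\cdot)=\bar p$.

Given $e\in G$, the expected distance between $x_v$ and $-x_u$ is $O(\eta)$. Coloring by hemispheres thus shows that $\E\opt=O(\eta)\E m$. Let $y\in\{\pm1\}^V$ be the output of the algorithm on $G$. By \eqref{eq:guarantee}, $\E\viol(y)\le\frac38\E m$, that is,
\[
\E\sum_{(u,v)\in G}y_uy_v\le-\tfrac14\bar p\,|E_0|.
\]

\emph{The output is correlated with the points.} By Hoeffding's inequality and a union bound over $\{\pm1\}^V$, replacing $\one[(u,v)\in G]$ by $p(x_u,x_v)$ changes the last expectation by $O(\sqrt{n|E_0|})=O(|E_0|/\sqrt d)$. Splitting the heat step into two halves writes $p(x,x')=\bar p\,\langle a(x),b(x')\rangle$, with vectors in $L^2(S^2)$ of norm at most $\kappa(x,x)^{1/2}$. The eigenvalue bound, applied to $y_ua(x_u)$ and $y_vb(x_v)$, lets us replace the average over $E_0$ by the average over all pairs, with error $O(\bar p\,\eta^{-2}/\sqrt d)$. By the choice of $d$, and because $\avg_{u,v}y_uy_v\ge0$,
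\begin{equation}\label{eq:correlated}
\avg_{u,v\in V}\E\bigl[(p(x_u,x_v)-\bar p)\,y_uy_v\bigr]\le-\bar p/8.
\end{equation}

\emph{A stable output is not.} Let $t=\lfloor\frac14\log_dn\rfloor$. Fix $v$, and let $B$ be its ball of radius $t$ in $G_0$. For large $n$ this ball induces a tree. Fix $u\notin B$, and put $F_{uv}(G)=\E[y_uy_v\mid G]$. Let $\cF$ consist of the marks on the edges inside $B$ and the points outside $B$.

The joint density of the points and marks inside $B$ is the product of the factors $\kappa$ over the edges of the tree. Hence, given $\cF$, the point $x_v$ is uniform, and the point of each child is obtained from that of its parent by a known isometry followed by an independent heat step.

The function $f=\E[F_{uv}(G)\mid\cF,(x_w)_{w\in B}]$ depends on the points of $B$ only through the probabilities of the edges leaving $B$. In particular, it depends only on the points at depth $t$. Since $|\nabla p|\le O_\eta(1)\,p$, differentiating with respect to these probabilities gives
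\[
\sum_{w\text{ at depth }t}|\nabla_wf|\le O_\eta(1)\,\E\Bigl[\sum_{e\in G}|F_{uv}(G)-F_{uv}(G-e)|\ \Big|\ \cF,(x_w)_{w\in B}\Bigr].
\]
Now integrate out the levels of the tree, deepest first. The gradient at a parent is a sum of rotated gradients, one for each child. By \eqref{eq:sphere}, each level multiplies the expected sum of the gradient norms by at most $e^{-\eta^2}$. Thus $\phi(x_v)=\E[F_{uv}(G)\mid\cF,x_v]$ satisfies $\E|\nabla\phi|\le e^{-\eta^2t}\,\E\sum_w|\nabla_wf|$.

The point $x_u$ is part of $\cF$, and $p(x_u,\cdot)-\bar p$ has mean zero and absolute value at most $1$. The Poincar\'e inequality gives
\[
\bigl|\E[(p(x_u,x_v)-\bar p)\,y_uy_v]\bigr|\le O_\eta(e^{-\eta^2t})\,\E\sum_{e\in G}|F_{uv}(G)-F_{uv}(G-e)|.
\]
We have $\avg_{u,v}|F_{uv}(G)-F_{uv}(G-e)|\le\frac4nW_1(\cA(G),\cA(G-e))$, and $G$ has at most $dn/2$ edges. The pairs with $u\in B$ form a fraction $o(1)$ of all pairs. Comparing with \eqref{eq:correlated}, we obtain
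\[
\E\ASens(\cA,G)=\Omega_\eta(e^{\eta^2t})=\Omega_\eta\bigl(n^{\eta^2/(4\ln d)}\bigr).\qedhere
\]
\end{proof}

\section{Dichotomy for Robust Stable Approximability}\label{sec:dichotomy}

We now state and prove the precise form of Theorem~\ref{thm:intro-main}. Implied constants in this section may depend on $\Gamma$.

\begin{theorem}[Dichotomy for robust stable approximability]\label{thm:main}
Let $\Gamma$ be a finite language over a finite domain.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item If $\Gamma$ has bounded width, then for all $\eps,\theta\in(0,1)$ there are a constant $C$ and an algorithm for $\CSP(\Gamma)$ that satisfies \eqref{eq:guarantee} and has $\Sens=O_{\eps,\theta}(n^\theta)$ on all instances.
\item Otherwise there is $\eps>0$ such that every $(0,\eps)$-robust algorithm for $\CSP(\Gamma)$ has $\ASens=\Omega(n)$ on satisfiable instances with arbitrarily large $n$.
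\end{enumerate}
\end{theorem}

\subsection{Proof of the Upper Bound}

\subsubsection{Separating Whatever Can Be Separated}
Consider a multigraph whose edges are of two kinds, \emph{ties} and \emph{demands}. A map $y:V\to\{0,1\}$ \emph{separates} an edge if it takes different values at the endpoints. We want a coloring that keeps most ties monochromatic and yet splits almost every demand that a cheap cut separates.

\begin{lemma}[Separation]\label{lem:separate}
For all $\eta,\theta\in(0,1)$ there are a constant $C$ and an $O_{\eta,\theta}(N^\theta)$-stable procedure that colors the vertices of any such multigraph with $m\le N$ edges and has the following property. If $y$ separates $w$ ties, then
\[
\E\bigl[\#\{\text{bichromatic ties}\}+\#\{\text{monochromatic demands separated by }y\}\bigr]\le\eta m+Cw.
\]
\end{lemma}

\begin{proof}
Put $k=\lceil1/\eta\rceil$, $\kappa=\eta/k$, and $\eps=\kappa\eta$. We make $k$ calls to Theorem~\ref{thm:engine} with $q=2$, accuracy $\eps$, and exponent $\theta/k$. Let $C_0$ be its constant. The color of a vertex is the list of the cluster names and values it has received. In each call, a tie is a link with the identity permutation, and costs $1$ if its values differ. A demand that is still monochromatic costs $\kappa$ if its values are equal, and other demands cost nothing. Stability follows from Lemma~\ref{lem:compose}.

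Let $n_i$ be the number of monochromatic demands after $i$ calls, and let $s_i$ be the number of these that $y$ separates. Let $u_i$ be the number of ties inside clusters that receive different values in call $i$. Theorem~\ref{thm:engine}(b), conditioned on the earlier calls, gives
\[
\E[u_i+\kappa n_i]\le\kappa\,\E[n_{i-1}-s_{i-1}]+(C_0+1)w+\eps m.
\]
For constant $y$ this shows $\E u_i\le(\kappa+\eps)m$. So at most $k(\kappa+2\eps)m\le3\eta m$ ties are bichromatic in expectation. For general $y$, average the inequality over $i$ and use $s_k\le s_{i-1}$:
\[
\E s_k\le\frac mk+\frac{\eps m+(C_0+1)w}\kappa\le2\eta m+\frac{C_0+1}\kappa\,w.
\]
Finally, replace $\eta$ by $\eta/5$.
\end{proof}

\subsubsection{A Linear Program with Large Support}
Fix a finite set $A$. Consider a bipartite multigraph with $m$ edges. Each edge $e=(c,v)$ carries a map $\pi_e:A\to A$ and the \emph{domains} $D_c,D_v\subseteq A$ of its endpoints. A \emph{ranked set} is a nonempty set $B\subseteq A$ with a function $\rk:2^B\to\mathbb Z_{\ge0}$ that is strictly increasing under inclusion. Given a ranked set at every node, call $e$ \emph{good} if $B_c\subseteq D_c$, $B_v\subseteq D_v$, $\pi_e(B_c)=B_v$, and
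\[
\rk_c\bigl(B_c\cap\pi_e^{-1}(T)\bigr)=\rk_v(T)\qquad\text{for all }T\subseteq B_v.
\]

\begin{lemma}[Ranking]\label{lem:rank}
For $0<\gamma<1/|A|$, an $O_{A,\gamma}(1)$-stable procedure gives each node a ranked set, with ranks at most $O_\gamma(1)$, and has the following property. Let $x$ assign elements of $A$ to the nodes so that $\pi_e(x_c)=x_v$ on every edge. Suppose that $b$ edges have $x_c\notin D_c$ or $x_v\notin D_v$. Then the expected number of edges that are not good or have $x_c\notin B_c$ is at most $O_A(\gamma)m+O_{A,\gamma}(b)$.
\end{lemma}

\begin{proof}
For distributions $\mu_w$ on $A$, one at each node, define
\begin{gather*}
\pen_e=\|\pi_e\mu_c-\mu_v\|_2^2+\mu_c(A\setminus D_c)+\mu_v(A\setminus D_v),\\
F=\sum_{e=(c,v)}\Bigl(M\pen_e-\sum_{a\in A}\ln(\mu_c(a)+\gamma)\Bigr),
\end{gather*}
where $M=e^{2/\gamma}/\gamma^4$ and $\pi_e\mu_c$ is the image distribution. Start from uniform distributions. In each of $k$ steps, simultaneously replace every $\mu_w$ by the Euclidean projection of $\mu_w-\zeta\nabla_wF/d(w)$ onto the simplex. Let $\mu$ be the state before a uniformly random step.

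The vectors $\nabla_wF/d(w)$ have norm at most some $G=O_{A,\gamma}(1)$. Let $X_w$ be the point mass at $x_w$. Telescoping $\|\mu_w-X_w\|_2^2$, as in~\cite{Zin03}, gives
\[
\E\langle\nabla_wF(\mu)/d(w),\ \mu_w-X_w\rangle\le\frac1{\zeta k}+\frac{\zeta G^2}2.
\]
Choose the constants $\zeta$ and $k$ so that the right side is at most $1/2$. Then $\E\langle\nabla F(\mu),\mu-X\rangle\le m$. The penalties are convex, and their sum at $X$ is at most $2b$. The logarithmic term of an edge contributes at least $1/(\mu_c(x_c)+\gamma)-|A|$ to the inner product. Therefore
\begin{equation}\label{eq:barrier}
\E\sum_{e=(c,v)}\Bigl(M\pen_e+\frac1{\mu_c(x_c)+\gamma}\Bigr)\le(|A|+1)m+2Mb.
\end{equation}

Draw $\xi\in[\gamma e^{-1/\gamma},\gamma]$ with density $\gamma/\xi$, and draw $\omega$ uniformly from $[0,1)$. Output
\[
B_w=\{a:\mu_w(a)>\xi\},\qquad\rk_w(S)=\lfloor\mu_w(S\cap B_w)/\xi+\omega\rfloor.
\]
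This is a ranked set. The formula makes sense for all $S\subseteq A$, and it vanishes exactly when $S$ misses $B_w$. So $e$ is good if $\rk_c(\pi_e^{-1}(T))=\rk_v(T)$ for all $T\subseteq A$ and $\rk_w(A\setminus D_w)=0$ at both endpoints. Over the choice of $\omega$, this fails with probability at most
\[
O_A(1)\cdot\frac{\sqrt{\pen_e}+\mu_c(A\setminus B_c)+\mu_v(A\setminus B_v)}\xi.
\]
Integrating over $\xi$ gives $\E[\mu_w(A\setminus B_w)/\xi]\le|A|\gamma$. Also $\sqrt{\pen_e}/\xi\le\gamma+\gamma M\pen_e$, and $\one[x_c\notin B_c]\le2\gamma/(\mu_c(x_c)+\gamma)$. Summing over the edges and using \eqref{eq:barrier} proves the claimed bound.

For stability, note that $\nabla_wF/d(w)$ is an average, over the edges at $w$, of bounded Lipschitz functions of the two endpoint distributions. So a step changes $\Delta=\sum_wd'(w)\|\mu_w-\mu_w'\|$ into at most $O_{A,\gamma}(\Delta+1)$, and the number of steps is constant. With the same $\xi$ and $\omega$ in both runs, the output at $w$ changes with probability $O_{A,\gamma}(\|\mu_w-\mu_w'\|)$.
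\end{proof}

\subsubsection{A Lookup Table}
From now on, assume that $\Gamma$ has bounded width and contains all singletons. Let $A=D^r$ and $\pi_i(a)=(a_i,\dots,a_i)$. Fix a bound on ranks and a finite palette. A \emph{view} is a ranked set $(B,\rk)$ in $A$ together with an \emph{injective} coloring $h$ of $2^B$ from the palette. For views $\omega=(B,\rk,h)$ and $\omega'=(B',\rk',h')$, write $\omega\to_i\omega'$ if $\pi_i(B)=B'$ and, for every $T\subseteq B'$, the sets $B\cap\pi_i^{-1}(T)$ and $T$ have the same rank and the same color. The following argument is that of~\cite{BK16}, applied once to the finite set of all views.

\begin{lemma}[Rounding]\label{lem:table}
There is a map $\Phi$ from views to $A$ such that, whenever $\omega\to_i\omega'$, we have $\pi_i(\Phi(\omega))=\Phi(\omega')$, and $\Phi(\omega)$ lies in the closure of the set $B$ of $\omega$ under polymorphisms.
\end{lemma}

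\begin{proof}
Take a vertex for each view. For each arrow $\omega\to_i\omega'$, join $\omega$ to $\omega'$ by a path through a fresh copy of $\omega$ and a fresh copy of $\omega'$. Its three edges carry equality on $B$, the graph of $\pi_i$ on $B$, and equality on $B'$.

Consider how one edge transports a subset. An equality step, or a step $T\mapsto B\cap\pi_i^{-1}(T)$, preserves rank and color and is undone by the reverse step. A step $S\mapsto\pi_i(S)$ has the same properties if $S=B\cap\pi_i^{-1}(\pi_i(S))$, and strictly increases the rank otherwise.

So if a closed walk $w$ preserves the rank of $S$, then it preserves the color and each of its steps is reversible. Since colorings are injective, $S+w=S$, and then $S-w=S$. If $S+w+w'=S$, then $w$ preserves the rank of $S$, because ranks never decrease. We thus have a weak Prague instance, and Theorem~\ref{thm:prague} gives a solution $\Phi$ of its closure. Taking closures preserves equality and the graph of $\pi_i$, since polymorphisms act coordinatewise.
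\end{proof}

\subsubsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A unary polymorphism does not increase the number of violations. By Proposition~\ref{prop:core}, we may therefore assume that $\Gamma$ contains all singletons. Pad every constraint to arity $r$ by repeating its last variable.

Form a bipartite multigraph with a node for each constraint and each variable. A constraint $c=R(v_1,\dots,v_r)$ has the $r$ edges $(c,v_i)$, carrying the maps $\pi_i$. Initially $D_c=R$ and $D_v=A$. Put $J=\lceil1/\eps\rceil$. A \emph{round} with parameters $\eta$ and $\gamma$ has three steps.
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em]
\item Apply Lemma~\ref{lem:rank}, obtaining ranked sets $(B_w,\rk_w)$.
\item Build a multigraph on the pairs $(w,S)$ with $S\subseteq B_w$. Each good edge $e=(c,v)$ contributes a tie between $(c,B_c\cap\pi_e^{-1}(T))$ and $(v,T)$ for every $T\subseteq B_v$. Each edge contributes, for both of its endpoints $w$, a demand between $(w,S)$ and $(w,S')$ for all $S\ne S'$. Apply Lemma~\ref{lem:separate} with exponent $\theta/(2J)$, obtaining colors $h(w,S)$.
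\item Whenever $h(w,S)=h(w,S')$, remove $S\mathbin\triangle S'$ from $D_w$.
\end{enumerate}
Call an edge \emph{sound} if it is good and its ties are monochromatic.

\emph{One round.} Fix an optimal assignment $x^*$. Put $x_v=(x^*(v),\dots,x^*(v))$, and let $x_c$ be the tuple that $x^*$ gives to the scope of $c$. Let $b$ count the edges with an endpoint $w$ such that $x_w\notin D_w$. Initially $b=r\cdot\opt$.

Let $y(w,S)=\one[x_w\in S]$. This map separates no tie of a good edge with $x_c\in B_c$. By Lemma~\ref{lem:rank}, it separates $O(\gamma)m+O_\gamma(b)$ ties in expectation. If step (3) removes $x_w$ from $D_w$, then every edge at $w$ has contributed a monochromatic demand that $y$ separates. Choose $\gamma$ so small that its product with the constant of Lemma~\ref{lem:separate} is at most $\eta$. After rescaling $\eta$, we conclude that for each $\eta>0$ there are a constant $C(\eta)\ge1$ and a round with
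\begin{equation}\label{eq:round}
\E\bigl[\#\{\text{unsound edges}\}+b_{\mathrm{after}}\bigr]\le\eta m+C(\eta)\,\E b_{\mathrm{before}}.
\end{equation}

\emph{All rounds.} Define $\eta_J,\dots,\eta_1$, in this order, by $\eta_j=\eps/\bigl(J\prod_{i>j}C(\eta_i)\bigr)$, and use $\eta_j$ in round $j$. By \eqref{eq:round}, every round has at most $\eps m+C\cdot\opt$ unsound edges in expectation, where $C=r\prod_iC(\eta_i)$.

The algorithm stops after a uniformly random round $j\in[J]$. Call $w$ \emph{resolved} if $h(w,\cdot)$ is injective. An unresolved endpoint of a good edge loses a value from its domain, and a node can do so at most $|A|$ times. Hence, in expectation, only $O(m/J)$ good edges of round $j$ have an unresolved endpoint.

Compose $h$ with a uniformly random map from colors to $[J]$. A resolved node stays resolved except with probability $O(1/J)$, and it then has a view $(B_w,\rk_w,h(w,\cdot))$. Give each variable that has a view the first coordinate of $\Phi$ at this view, with $\Phi$ from Lemma~\ref{lem:table}. Give every other variable a fixed value.

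Suppose that all edges of $c=R(v_1,\dots,v_r)$ are sound and that all their endpoints have views. Then the view of $c$ has an arrow $\to_i$ to the view of $v_i$. So the output on the scope of $c$ is $\Phi$ at the view of $c$. This tuple lies in the closure of $B_c\subseteq R$, and hence in $R$. The expected number of violated constraints is therefore at most $O(\eps)m+C\cdot\opt$.

\emph{Stability.} Steps (1) and (2) are stages, in which each constraint generates $O(1)$ auxiliary constraints. Afterwards the record of a constraint contains $B_w$, $\rk_w$, and $h(w,\cdot)$ for each of its nodes $w$, so it determines step (3) and the output. By Lemma~\ref{lem:compose}, the procedure is $O_{\eps,\theta}(N^{\theta/2})$-stable. Rescale $\eps$ and apply Lemma~\ref{lem:convert}.
\end{proof}

\subsection{Proof of the Lower Bound}
We use good locally testable codes over prime fields.

\begin{theorem}[{\cite[Theorem~1]{PK22}}]\label{thm:ltc}
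For every prime $p$ and infinitely many $\ell$, there is a linear code $\cL\subseteq\F_p^\ell$ of dimension $\kappa=\Theta(\ell)$ and distance $\Delta=\Theta(\ell)$, defined by $O(\ell)$ checks on $O(1)$ coordinates each, such that a word violating $j$ checks is within distance $O(j)$ of $\cL$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $p$ from Theorem~\ref{thm:affine} and the codes of Theorem~\ref{thm:ltc}. Order the coordinates so that the first $\kappa$ of them can be chosen freely. We consider the checks, and the equations $z_i=0$ and $z_i=1$ for $i\le\kappa$. Add two cancelling terms to each equation, and regard it as an affine relation $S$ applied to a tuple with repeated variables. Each such relation has at least three nonzero coefficients, so any two of its positions take all pairs of values. Only finitely many relations occur. Take $g=(g_1,\dots,g_k)$, $h$, and $\Phi_S$ from Theorem~\ref{thm:affine}.

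\emph{Gadgets.} Introduce variables $[i,a]$ for $i\in[\ell]$ and $a\in[k]$. Identify $[i,a]$ with $[i,a']$ if $g_a=g_{a'}$. Identify $[i,a]$ with $[i',a']$ if $g_a$ and $g_{a'}$ are the same constant function. Call the at most $k$ variables arising from constant functions \emph{hubs}. By the property of $S$ just noted, every equality between free variables that follows from the equality atoms of $\Phi_S$ is among these identifications. The remaining equality atoms are removed by substituting for existential variables. Each equation thus becomes a \emph{gadget} of $O(1)$ constraints over $\Gamma$, with private existential variables.

\emph{The random instance.} Independently for each $i\le\kappa$, draw a uniform bit $\sigma_i$, and keep each constraint of the gadget for $z_i=\sigma_i$ independently with probability $1-\eps$. Let $\cI$ consist of these constraints and all the check gadgets. Let $\cI^{-i}$ be $\cI$ without the constraints drawn for $i$. All these instances are satisfiable, and we regard them as having the same $O(\ell)$ variables.

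Let $s$ be the largest average sensitivity of $\cA$ on a possible $\cI$. Put $w_i=\E W_1(\cA(\cI),\cA(\cI^{-i}))$. Deleting the constraints for $i$ one at a time passes through other outcomes of the $i$th draw. There are $O(1)$ outcomes, each of probability $\Omega_\eps(1)$. So $w_i$ is at most $O_\eps(1)$ times the expected sum of $W_1(\cA(\cI),\cA(\cI-c))$ over the constraints $c$ drawn for $i$. Hence
\begin{equation}\label{eq:influence}
\sum_iw_i\le O_\eps(\ell)\cdot s.
\end{equation}

\emph{Test functions.} For an assignment $y$ and a setting $\zeta$ of the hubs, overwrite the hubs with $\zeta$ and apply $h$ to obtain a word $z\in\F_p^\ell$. Define
\[
t_{\zeta,i}(y)=\pm\bigl(1-3\operatorname{dist}(z,\cL)/\Delta\bigr)_+,
\]
with the sign $+$ exactly when the nearest codeword is $0$ in coordinate $i$. That codeword is unique whenever the value is nonzero. For fixed $\zeta$, changing one variable changes at most one coordinate of $z$, so $t_{\zeta,i}$ is $(6/\Delta)$-Lipschitz.

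Let $y=\cA(\cI)$, and let $\zeta$ be its actual hub values. Then $z$ violates, in expectation, $O(\eps\ell)$ checks and $O(\eps\ell)$ of the equations $z_i=\sigma_i$. Fix $\eps$ small enough. With probability at least $1/2$, the word $z$ is within $\Delta/6$ of a codeword that agrees with $\sigma$ in at least $3\kappa/4$ places. Writing $\chi_i=(-1)^{\sigma_i}$ and $f_{ij}(\cI)=\E_{y\sim\cA(\cI)}\sum_\zeta t_{\zeta,i}(y)t_{\zeta,j}(y)$, we get
\[
\frac{\kappa^2}{32}\le\E\sum_\zeta\Bigl(\sum_{i\le\kappa}\chi_it_{\zeta,i}(y)\Bigr)^2=\sum_{i,j\le\kappa}\E[\chi_i\chi_jf_{ij}(\cI)].
\]
The diagonal terms contribute $O(\kappa)$. For $i\ne j$, the sign $\chi_i$ is independent of $(\chi_j,\cI^{-i})$, so $\E[\chi_i\chi_jf_{ij}(\cI^{-i})]=0$. By the Lipschitz bound, the $(i,j)$ term is then $O(w_i/\ell)$. With \eqref{eq:influence}, this gives $\kappa^2/32\le O(\kappa)+O(\kappa s)$, and so $s=\Omega(\ell)$.
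\end{proof}

\section{Conclusions and Open Problems}

Over every finite domain, bounded width is exactly the condition under which almost satisfiable instances can be almost solved with sensitivity $n^\theta$ for arbitrarily small $\theta$. For Unique Games, the best exponent is polynomially related to the fraction of corrupted constraints. Both upper bounds come from one stable procedure, which clusters a graph and then searches the smooth labelings of each cluster.

Several questions remain.
\begin{itemize}
\item The exponent for Unique Games lies between $\delta^2/\log(1/\delta)$ and $\delta^{1/8}$, up to constants. What is its true order, and is it the same for $2$-coloring as for large alphabets?
\item For a fixed language, can the bound of Theorem~\ref{thm:main}(i) be attained in polynomial time?
\item Does the dichotomy extend to valued CSPs with both hard and soft constraints?
\item Which promise CSPs are robustly and stably approximable? Our methods do not settle $1$-in-$3$ versus not-all-equal satisfiability.
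\end{itemize}

\end{document}
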